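\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\Red}{\mathbf{Red}}
\newcommand{\Blue}{\mathbf{Blue}}
\newcommand{\mim}{\mathbf{mim}}
\newcommand{\comp}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A Short Proof of Linear-Delay Enumeration on Graphs of Bounded
Linear MIM-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golovach, Heggernes, Kant\'e, Kratsch, S{\ae}ther and Villanger proved that
the 1-minimal and the 1-maximal $(\sigma,\rho)$-dominating sets of a colored
graph, given with a linear ordering of bounded MIM-width, can be counted in
polynomial time and enumerated with linear delay and polynomial space. We give
a short, self-contained proof. It uses one directed acyclic graph that counts
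neighbors in an arbitrary vertex set, applied once to the solution and once to
its certificates. We also show that, under the Exponential Time Hypothesis,
the degree of the polynomial must depend on $(\sigma,\rho)$, a dependence that
the original statement omits.
\end{abstract}

\section{Introduction}

An enumeration algorithm lists the solutions of a problem without repetition.
There may be exponentially many of them, so one asks for a total time
polynomial in the input and the output together or, more strongly, for a short
delay between consecutive solutions. Minimal dominating sets are a central
example. Kant\'e et al.~\cite{KLMN} showed that listing them in
output-polynomial time is equivalent to doing so for the minimal transversals
of a hypergraph. Kobayashi, Kurita and Wasa~\cite{KKW} recently ruled this out
under the Exponential Time Hypothesis (ETH).

Much more is possible on restricted graph classes. For interval and
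permutation graphs, Kant\'e et al.~\cite{KLMNU} obtained linear delay by
representing the solutions as paths of a directed acyclic graph (DAG). Both
classes have bounded linear maximum induced matching width
(LMIM-width)~\cite{BV,Vat}. Golovach et al.~\cite{GHKKSV} extended the method
to all graphs given with an ordering of bounded MIM-width, and to 1-minimal and
1-maximal $(\sigma,\rho)$-dominating sets. Theirs is the only proof of this
theorem that we know. It carries a canonically reduced set of certificates
along the ordering, has four kinds of transitions, verifies a five-part
invariant, and builds a second DAG for the maximal sets.

In this paper we prove the theorem from three short lemmas. The simplification
is to make no selection among the certificates. We treat the set $C$ of
\emph{all} vertices that would certify a neighbor as a second unknown, next to
the solution $D$. Since $D$ determines $C$, no solution is repeated. The
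conditions on $(D,C)$ only ask how many neighbors each vertex has in $D$ and in
$C$. It therefore suffices to build a DAG that reports such numbers for one
arbitrary set, and to use it twice. This DAG knows nothing about domination or
minimality, and two recurrences prove it correct.

The use of paths and certificates comes from~\cite{KLMNU,GHKKSV}, and
Lemma~\ref{lem:cert} recasts the description of certificates in~\cite{GHKKSV}.
Our nodes encode the neighbor equivalence classes of Bui-Xuan, Telle and
Vatshelle~\cite{BTV} on both sides of a cut. Lemma~\ref{lem:small} and its
proof are due to Belmonte and Vatshelle~\cite{BV}. Exact information from both
sides of a cut was used for model counting in~\cite{STV,BCMS}, and pairing a
forward with a backward recurrence is the idea behind Sch\"utzenberger's
bimachines~\cite{Sch}. Conditions on neighbor counts in several sets underlie
the decision and optimization frameworks of~\cite{BDJ,GM}. Our contribution is
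the way these ideas are combined, and the proof quotes none of these results.

One part of the original statement needs correction. For width $c$,
\cite[Theorem~4]{GHKKSV} gives the counting time as $O(n^c)$. We prove
$n^{O(c)}$, with an explicit exponent depending on $(\sigma,\rho)$.
Section~\ref{sec:exponent} shows that the literal bound is false under ETH, and
that our exponent is, up to an additive constant, the one given by the size
estimates for the original DAG.

\section{Definitions and preliminaries}

{\bf Graphs.}
Graphs are finite and simple, and $N(v)$ is the set of neighbors of $v$. A
\emph{colored graph} $G$ comes with two sets $\Red$ and $\Blue$, possibly
overlapping, whose union is $V(G)$. An uncolored graph is the case
$\Red=\Blue=V(G)$. For disjoint $A,B\subseteq V(G)$, let $\mim(A,B)$ be the
largest size of an induced matching in the bipartite graph formed by the edges
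between $A$ and $B$. We write $[P]$ for $1$ if the statement $P$ holds and for
$0$ otherwise.

\medskip\noindent
{\bf Enumeration.}
An algorithm has \emph{linear delay} if, after polynomial preprocessing, it
produces each new solution, and finally stops, within time linear in the size
of the graph. We use a RAM with words of $O(\log n)$ bits. A DAG is
\emph{layered} if its nodes form layers $0,\ldots,n$, the first and last layers
are single nodes $s$ and $t$, and every arc goes from some layer $i-1$ to layer
$i$. Such an arc has \emph{level} $i$. Parallel arcs are allowed.

\medskip\noindent
{\bf Linear maximum induced matching width.}
Given a linear ordering of $V(G)$, we name the vertices $1,\ldots,n$ in that
order. For $0\le i\le n$, put $A_i=\{1,\ldots,i\}$ and
$\comp{A}_i=\{i+1,\ldots,n\}$. The ordering has \emph{MIM-width} at most $c$
if, for all $i$,
\[
\mim(A_i\cap\Red,\comp{A}_i\cap\Blue)\le c
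\quad\text{and}\quad
\mim(A_i\cap\Blue,\comp{A}_i\cap\Red)\le c .
\]
The \emph{LMIM-width} of $G$ is the least MIM-width of an ordering.

\medskip\noindent
{\bf $(\sigma,\rho)$-domination.}
Let $\sigma$ and $\rho$ be finite or co-finite subsets of
$\bN=\{0,1,\ldots\}$. Let $d=d(\sigma,\rho)$ be the least $d\in\bN$ such that
each of $\sigma,\rho$ contains either all or none of the integers $\ge d$. For
$D\subseteq\Red$ and a vertex $v$, write
\[
\delta(v)=|N(v)\cap D|,\qquad
(\mu_v,\mu'_v)=
\begin{cases}
(\sigma,\rho)&\text{if } v\in D,\\
(\rho,\sigma)&\text{if } v\notin D.
\end{cases}
\]
Then $D$ is a \emph{$\Red$ $(\sigma,\rho)$-dominating set} if
$\delta(v)\in\mu_v$ for every blue $v$. It is \emph{1-minimal} if deleting any
one of its vertices destroys this property, and \emph{1-maximal} if adding any
one new red vertex does.

We handle both notions together. Put $\varepsilon=-1$ in the minimal case and
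$\varepsilon=+1$ in the maximal case, and call the sets we seek
\emph{solutions}. A vertex is \emph{eligible} if it lies in $D$ (when
$\varepsilon=-1$) or in $\Red\setminus D$ (when $\varepsilon=+1$). A pair
$(D,C)$ with $D\subseteq\Red$ and $C\subseteq\Blue$ \emph{passes at} a vertex
$v$ if the following two conditions hold.
\begin{itemize}
\item[(C1)] If $v$ is blue, then $\delta(v)\in\mu_v$, and $v\in C$ exactly when
$\delta(v)+\varepsilon\notin\mu_v$.
\item[(C2)] If $v$ is eligible, then $v$ has a neighbor in $C$, or $v$ is blue
and $\delta(v)\notin\mu'_v$.
\end{itemize}

\begin{lem}\label{lem:cert}
The map $(D,C)\mapsto D$ is a bijection from the pairs that pass at every
vertex to the solutions.
\end{lem}

\begin{proof}
Condition (C1), taken over all vertices, says that $D$ is a $\Red$
$(\sigma,\rho)$-dominating set and defines $C$ in terms of $D$. Assume that it
holds, and change the membership in $D$ of an eligible vertex $u$. This adds
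$\varepsilon$ to $\delta(v)$ for each neighbor $v$ of $u$, replaces $\mu_u$ by
$\mu'_u$, and leaves all other $\delta(v)$ and $\mu_v$ unchanged. So the new set
fails to be $\Red$ $(\sigma,\rho)$-dominating exactly when (C2) holds at~$u$.
\end{proof}

\section{Enumeration for graphs of bounded LMIM-width}\label{sec:main}

Our goal is the main theorem of Golovach et al., with an explicit running time.

\begin{thm}\label{thm:main}
Fix finite or co-finite sets $\sigma,\rho\subseteq\bN$ and an integer $c\ge1$,
and let $d=d(\sigma,\rho)$. Given an $n$-vertex colored graph with an ordering
of MIM-width at most $c$, its 1-minimal (or 1-maximal) $\Red$
$(\sigma,\rho)$-dominating sets can be counted in time $O(n^{2c(d+2)+2})$. After
preprocessing within the same time, they can be enumerated with delay $O(n)$
and polynomial space.
\end{thm}

Section~\ref{sec:tech} defines the information kept at a cut.
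Section~\ref{sec:dag} builds the DAG that counts neighbors, and
Section~\ref{sec:proof} combines two such DAGs.

\subsection{Technical definitions}\label{sec:tech}

Let $(S,T)$ be either $(\Red,\Blue)$ or $(\Blue,\Red)$. Fix an integer $k\ge1$
and write $a\oplus b=\min(k,a+b)$. The \emph{profile} of $X\subseteq S$ at cut
$i$ tells each vertex $v\in T$ how many neighbors in $X$ it has on the other
side of the cut, up to $k$:
\[
p_i^X(v)=
\begin{cases}
\min(k,|N(v)\cap X\cap A_i|)&\text{if } v>i,\\
\min(k,|N(v)\cap X\cap \comp{A}_i|)&\text{if } v\le i.
\end{cases}
\]
Thus $p_0^X$ and $p_n^X$ are identically zero. Going from cut $i-1$ to cut $i$
moves only the vertex $i$. Hence $p=p_{i-1}^X$, $q=p_i^X$ and $b=[i\in X]$
satisfy
\begin{align}
q(v)&=p(v)\oplus b\cdot[v\in N(i)] &&\text{for } v\in T,\ v>i,\label{eq:fwd}\\
p(v)&=q(v)\oplus b\cdot[v\in N(i)] &&\text{for } v\in T,\ v<i.\label{eq:bwd}
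\end{align}
If $i\in T$, then $p(i)$ counts the neighbors of $i$ that come before it and
$q(i)$ those that come after it, so
\begin{equation}\label{eq:count}
p(i)\oplus q(i)=\min(k,|N(i)\cap X|).
\end{equation}

The bound on the width is used only through the next lemma.

\begin{lem}[\cite{BV}]\label{lem:small}
If $\mim(A,B)\le c$, then every $X\subseteq A$ has a subset $Y$ with $|Y|\le ck$
such that $\min(k,|N(v)\cap Y|)=\min(k,|N(v)\cap X|)$ for all $v\in B$.
\end{lem}

\begin{proof}
Let $Y_1$ be an inclusion-minimal subset of $X$ with the same neighbors in $B$
as $X$. Each vertex of $Y_1$ has a neighbor in $B$ that is adjacent to no other
vertex of $Y_1$. The corresponding edges form an induced matching, so
$|Y_1|\le c$. Choose $Y_2$ in the same way from $X\setminus Y_1$, continue up to
$Y_k$, and let $Y=Y_1\cup\dots\cup Y_k$. If $v\in B$ has a neighbor in
$X\setminus Y$, then it has one in each of these $k$ disjoint sets, and both
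minima equal $k$. Otherwise $N(v)\cap Y=N(v)\cap X$.
\end{proof}

\subsection{Constructing the DAG}\label{sec:dag}

\begin{lem}\label{lem:dag}
In time $O(n^{2ck+2})$ one can construct a layered DAG $\Gamma(S,T,k)$, with
$O(n^{2ck})$ arcs of each level, whose $s$--$t$ paths are in bijection with the
sets $X\subseteq S$. On the path of $X$, the arc of level $i$ is labeled with
$[i\in X]$ and, if $i\in T$, with $\min(k,|N(i)\cap X|)$.
\end{lem}

\begin{proof}
The nodes of layer $i$ are the distinct profiles at cut $i$. The arcs of level
$i$ are the distinct triples
\[
(p,b,q)=(p_{i-1}^X,\,[i\in X],\,p_i^X),\qquad X\subseteq S,
\]
directed from $p$ to $q$. Such an arc is labeled with $b$ and, if $i\in T$, with
$p(i)\oplus q(i)$.

\emph{Paths.} Each $X\subseteq S$ gives an $s$--$t$ path. Its bits spell out
$X$, and its other labels are correct by~\eqref{eq:count}. Conversely, take any
$s$--$t$ path, with nodes $p_0,\ldots,p_n$ and bits $b_1,\ldots,b_n$, and let
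$X=\{i\mid b_i=1\}\subseteq S$. Every arc satisfies \eqref{eq:fwd}
and~\eqref{eq:bwd}. Fix $v\in T$. Starting from $p_0(v)=0$,
equation~\eqref{eq:fwd} determines $p_1(v),\ldots,p_{v-1}(v)$ from the bits.
Starting from $p_n(v)=0$, equation~\eqref{eq:bwd} determines
$p_{n-1}(v),\ldots,p_v(v)$. So the bits determine the whole path, which must be
the path of $X$.

\emph{Size.} Let $(p,b,q)$ be the arc of level $i$ given by $X$. Shrink
$X\cap A_{i-1}$ by Lemma~\ref{lem:small} with $B=T\cap\comp{A}_{i-1}$, and
shrink $X\cap\comp{A}_i$ with $B=T\cap A_i$. This preserves $b$, the values
$p(v)$ for $v\ge i$, and the values $q(v)$ for $v\le i$. By \eqref{eq:fwd}
and~\eqref{eq:bwd} it preserves the whole arc. Thus every arc of level $i$ comes
from one of the $O(n^{2ck})$ sets that have at most $ck$ elements on each side
of the vertex $i$. We try all these sets, compute each triple in time $O(n)$
from the adjacency matrix, and identify equal profiles and equal arcs by radix
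sorting. Over all levels this takes time $O(n^{2ck+2})$.
\end{proof}

\subsection{Minimal and maximal sets}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Form the product of $\Gamma(\Red,\Blue,d+1)$ and $\Gamma(\Blue,\Red,1)$. Its
nodes are the pairs of nodes from the same layer, and its arcs are the pairs of
arcs of the same level, $O(n^{2c(d+2)+1})$ in all. By Lemma~\ref{lem:dag}, its
$s$--$t$ paths are in bijection with the pairs $(D,C)$, where $D\subseteq\Red$
and $C\subseteq\Blue$. On the path of $(D,C)$, the arc of level $i$ tells us
\begin{itemize}
\item whether $i\in D$ and whether $i\in C$;
\item the number $\min(d+1,\delta(i))$, if $i$ is blue;
\item whether $i$ has a neighbor in $C$, if $i$ is red.
\end{itemize}
This decides whether $(D,C)$ passes at $i$. The truncation loses nothing: if
$\delta(i)\ge d+1$, then $\delta(i)$ and $\delta(i)+\varepsilon$ are both at
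least $d$, and neither $\sigma$ nor $\rho$ distinguishes between such integers.
Delete every arc whose labels fail the test. By Lemma~\ref{lem:cert}, the
remaining $s$--$t$ paths are in bijection with the solutions.

To count them, let $\nu(x)$ be the number of paths from the node $x$ to $t$.
Then $\nu(t)=1$, and for $x\ne t$ the number $\nu(x)$ is the sum of $\nu(y)$
over the arcs from $x$ to a node $y$. We compute these numbers from layer $n$
down to layer $0$ and return $\nu(s)$. They have $O(n\log n)$ bits, so each arc
costs time $O(n)$, which gives the stated bound.

To enumerate, stop if $\nu(s)=0$. Otherwise delete all nodes with $\nu(x)=0$ and
list the $s$--$t$ paths by backtracking, reading $D$ from the labels of each.
Every remaining node other than $t$ has an outgoing arc. So the search reaches
the next path, or ends, after at most $n$ steps back and $n$ steps forward. It
stores only the DAG and the current path.
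\end{proof}

\section{The exponent of the running time}\label{sec:exponent}

This section is not needed for Theorem~\ref{thm:main}. It compares our running
time with the bounds printed in~\cite{GHKKSV}, namely $O(n^c)$ in Theorem~4 and
$O(n^{cd})$ in Theorem~22, from which Theorem~4 is derived.

Neither bound can be taken literally. For ordinary domination we have $d=1$, so
both read $O(n)$ when $c=1$. But the edgeless graph has one minimal dominating
set and a graph with a single edge has two, so $\Omega(n^2)$ entries of an
adjacency matrix must be read. In fact, a node of the DAG in~\cite{GHKKSV}
consists of two equivalence classes and two sets of at most $c$ certificates.
The classes need the threshold $d+1$, since already for ordinary domination one
must tell one neighbor from two. The estimates used there then give
$O(n^{2c(d+1)+2c})=O(n^{2c(d+2)})$ nodes per index, the same bound as for a
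level of our product.

The dependence on $(\sigma,\rho)$ is unavoidable, whatever the input format. We
use ETH in the following form~\cite{IPZ}: for some $\eta>0$, satisfiability of
3-CNF formulas with $M$ clauses cannot be decided in time $O(2^{\eta M})$.

\begin{prop}\label{prop:lower}
Assume ETH. There is no constant $a$ such that, for every fixed pair of finite
sets $\sigma,\rho$, the counting problem of Theorem~\ref{thm:main} with $c=2$
can be solved in time $O(n^a)$.
\end{prop}

\begin{proof}
Suppose that $a\ge2$ is such a constant. Fix $k\ge2$ and put
$\sigma=\rho=\{k\}$. We show how to decide whether a graph $H$ on $h$ vertices
has a $k$-clique. We may assume that $H$ is not complete. Let $e_1,\ldots,e_m$
be its pairs of non-adjacent vertices.

Take red vertices $r_1,\ldots,r_{mh}$, viewed as $m$ consecutive copies of
$V(H)$, all in the same order. For every $h$ consecutive vertices of this
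sequence, add a blue \emph{window} vertex adjacent to exactly these. For each
$j\le m$, add a red vertex $z_j$ and a blue vertex $y_j$. Join $y_j$ to $z_j$ and
to all of the $j$th copy except the two vertices of $e_j$. No vertex has both
colors.

All windows have exactly $k$ neighbors in a set $D\subseteq\Red$ if and only if
$D$ picks the same $k$-element set $K\subseteq V(H)$ in every copy. In that case
$y_j$ has $k-|K\cap e_j|+[z_j\in D]$ neighbors in $D$, which can be made equal
to $k$ if and only if $e_j\not\subseteq K$. So a $\Red$
$(\sigma,\rho)$-dominating set exists, and with it a 1-minimal and a 1-maximal
one, exactly when $H$ has a $k$-clique.

List $r_1,\ldots,r_{mh}$ in order and insert each window right after its last
neighbor. Then insert $z_j,y_j$ just before copy $j+1$, or at the end if $j=m$.
Each blue vertex follows all its neighbors, so every edge across a cut has its
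blue end on the right. The windows to the right of a cut have nested
neighborhoods on the left, and at most one $y_j$ on the right has a neighbor on
the left. Hence the MIM-width is at most $2$. The graph has $O(h^3)$ vertices,
so we can detect a $k$-clique in time $O(h^{3a})$ for every fixed $k$.

Now apply the standard reduction from satisfiability. Split the $M$ clauses of a
3-CNF formula into $k$ groups of size at most $\lceil M/k\rceil$. Let $H$ have a
vertex for each group and each assignment to its variables that satisfies it,
and join consistent assignments from different groups. Then
$h\le k\,8^{\lceil M/k\rceil}$, and $H$ has a $k$-clique exactly when the formula
is satisfiable. We can thus decide satisfiability in time $2^{9aM/k}M^{O(1)}$,
which contradicts ETH for large $k$.
\end{proof}

\end{document}
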